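\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\res}{{\restriction}}
\newcommand{\heading}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\begin{center}
\textbf{\Large An explicit model with a non-meager filter\\ and no mad families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Abstract}

{\small We give a short, self-contained proof of the theorem of Horowitz and
Shelah that if $ZFC$ is consistent, then so is $ZF+DC$ together with a
non-meager filter on $\omega$ and no mad families. The forcing is defined
outright: its conditions are finite sets, ordered by inclusion and amalgamated
by taking unions. The model satisfies $DC_{<\mu}$ for any prescribed regular
uncountable $\mu$, and it has no nearly mad or somewhat mad families.}

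\heading{Introduction}

Models of $ZF+DC$ without mad families were obtained by Mathias [Ma1] from a
Mahlo cardinal, by T\"ornquist [To] from an inaccessible, and by Horowitz and
Shelah [HwSh:1090] from $ZFC$ alone. The Ramsey property for all sets of reals
excludes both mad families ([HLZ], improving [ST]) and non-meager filters
([Ma2]). Neeman and Norwood asked whether the first of these two conclusions
implies the second:

\textbf{Question ([NN]):} In a model with no mad families, must all filters on
$\omega$ be meager?

Horowitz and Shelah gave a negative answer in [HwSh:1103]. They work with ccc
forcings that force $MA_{\aleph_1}$ and carry a name for an everywhere maximal
independent family. They prove an amalgamation theorem for these objects and
build a saturated one by bookkeeping. Their proof also takes from [HwSh:1090]
the reflection of a mad family to small subforcings and a transfinite
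construction of a Ramsey ultrafilter.

We prove the same theorem (Theorem 10 and Claim 16 below) with none of these
steps and with no assumption on cardinal arithmetic. Each generic real in our
forcing is indexed by its own description, which is built from fewer than $\mu$
labels. Sets of labels give intermediate models, permutations of labels give
automorphisms, and amalgamation amounts to checking that a union of finite sets
is a condition. The automorphisms permute a set of Cohen reals, so the filter
generated by this set can be put into the model at no cost.

The outline of the argument is due to Horowitz and Shelah. They diagonalize an
ultrafilter that avoids the family, and compare a name for a member of the family
with an independent copy of that name. Our use of undecided integers follows
Claims 12 and 19 of [HwSh:1103], where the filter also owes its non-meagerness
to Cohen reals. Mutually generic copies of a name were used earlier in [To]. Our
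forcing is in essence an iteration of Mathias forcings, relative to filters,
along a well-founded partial order. Such iterations go back to Hechler [He] and
to Shelah's iterations with partial memory (see [Sh:592]). The labels are
permuted like Fraenkel--Mostowski atoms, and the inner model is of Solovay's type
[So]. The contribution here is the particular forcing, and the short proof that
it permits. Only textbook facts about forcing and ordinal definability are
assumed.

\heading{The forcing and the non-meager filter}

\textbf{Hypothesis 1:} $V\models ZFC$, and $\mu$ is a regular uncountable
cardinal. \emph{Small} means of cardinality $<\mu$. The members of
$T=\mu\times\mu$ are called \emph{labels}, and the \emph{level} of the label
$(\alpha,\xi)$ is $\alpha$. All the sets of labels and permutations of labels
that we consider belong to $V$.

An index $i=(t,Y,F)$ in the next definition will carry a generic set
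$g_i\subseteq\omega$ that is almost contained in each of the sets named in $F$.

\textbf{Definition 2:} We define the following notions by recursion on the level
$\alpha<\mu$. The recursion is legitimate because, for
$Y\subseteq\alpha\times\mu$, the set $\bP_Y$ involves only indices of level
$<\alpha$.

A. An \emph{index} of level $\alpha$ is a triple $i=(t,Y,F)$, where $t$ is a
label of level $\alpha$, $Y\subseteq\alpha\times\mu$ is small, and $F$ is a set
of subsets of $\omega\times\bP_Y$. The \emph{support} of $i$ is $Y\cup\{t\}$.

B. The \emph{$i$-clauses} are the following formal expressions:

\quad a. The \emph{bits} $\langle g_i(n)=e\rangle$, for $n<\omega$ and $e<2$.

\quad b. The \emph{promises} $\langle g_i\setminus k\subseteq y\rangle$, for
$k<\omega$ and $y\in F$.

C. A \emph{condition} is a finite set $p$ of clauses such that:

\quad a. $p$ never contains both $\langle g_i(n)=0\rangle$ and
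$\langle g_i(n)=1\rangle$.

\quad b. If $p$ contains $\langle g_i(n)=1\rangle$ and
$\langle g_i\setminus k\subseteq y\rangle$ with $n\geq k$, then there is
$w\subseteq p$ with $(n,w)\in y$. We call $w$ a \emph{witness}.

D. For $X\subseteq T$, let $p\res X$ be the set of clauses in $p$ whose index has
its support contained in $X$. Let $\bP_X$ be the set of conditions $p$ with
$p=p\res X$, and let $\bP=\bP_T$. A condition $q$ \emph{extends} $p$ if
$p\subseteq q$.

We read $y\subseteq\omega\times\bP_Y$ as a name for the set of all $n$ such that
$(n,w)\in y$ for some $w$ in the generic filter. Every $\bP_Y$-name $\tau$ for a
subset of $\omega$ is equivalent to one of this form, namely
$\{(n,w):w\Vdash n\in\tau\}$.

\textbf{Observation 3:} a. If $p\in\bP$, then $p\res X\in\bP_X$.

b. Let $p$ be a union of finitely many conditions. Suppose that for each index
$i$, one of these conditions contains all the $i$-clauses of $p$. Then
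$p\in\bP$.

c. If $p\in\bP$ and $p\res X\subseteq q\in\bP_X$, then $p\cup q\in\bP$ and
$(p\cup q)\res X=q$.

\textbf{Proof:} For (a), a witness for clauses of index $(t,Y,F)$ belongs to
$\bP_Y$, so it survives restriction to any $X\supseteq Y$. For (b), each
requirement in Definition 2(C) concerns two clauses with the same index, and a
witness remains a witness in any larger set. Part (c) is a case of (b).
$\square$

Fix $G\subseteq\bP$ generic over $V$. Observation 3 says that $p\mapsto p\res X$
is a projection of $\bP$ onto $\bP_X$, which has the following standard
consequences (see [Cu]). The filter $G_X=G\cap\bP_X$ is $\bP_X$-generic over $V$,
and $G$ is generic over $V[G_X]$ for the quotient
\[
\bP/G_X=\{p\in\bP:p\res X\in G_X\}.
\]
Moreover, any filter that is generic for this quotient over $V[G_X]$ is
$\bP$-generic over $V$. So we may use $\bP$-names when forcing with the quotient.

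\textbf{Claim 4:} a. $\bP$ is ccc.

b. Every sequence of ordinals of length $<\mu$ in $V[G]$ belongs to $V[G_X]$ for
some small $X$.

\textbf{Proof:} a. Given uncountably many conditions, we may assume that their
finite sets of indices form a $\Delta$-system with root $R$. There are only
countably many finite sets of bits with indices in $R$. Hence two of the
conditions, $p$ and $q$, have the same bits at every index in $R$. Any two
clauses of $p\cup q$ with the same index, at least one of which is a bit, then
lie together in $p$ or together in $q$. So $p\cup q$ is a condition.

b. For each entry of the sequence, choose in $V$ a maximal antichain deciding it.
These antichains are countable and $\mu$ is regular and uncountable, so they are
all contained in one $\bP_X$ with $X$ small. The sequence can be computed from
$G_X$. $\square$

\textbf{Definition 5:} For an index $i$, let
$g_i=\{n:\langle g_i(n)=1\rangle\in\bigcup G\}$. For $t\in T$, let
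$c_t=g_{(t,\emptyset,\emptyset)}$. Let $C=\{c_t:t\in T\}$.

\textbf{Claim 6:} Let $X\subseteq T$ be small.

a. If $t\notin X$, then $c_t$ is a Cohen real over $V[G_X]$.

b. If $D$ is a nonprincipal ultrafilter on $\omega$ in $V[G_X]$, then there is an
infinite $b\subseteq\omega$ in $V[G]$ such that $b\subseteq^*d$ for every
$d\in D$.

\textbf{Proof:} a. The index $(t,\emptyset,\emptyset)$ has no promises. So in any
condition $p$ we can extend its bits to any finite binary string consistent with
them, and this does not change $p\res X$. By genericity for $\bP/G_X$, the
characteristic function of $c_t$ has an initial segment in every dense subset of
$2^{<\omega}$ from $V[G_X]$.

b. Choose a $\bP_X$-name $\dot D$ for $D$ that every condition forces to be a
nonprincipal ultrafilter, and let
\[
F=\{y\subseteq\omega\times\bP_X:\ \Vdash_{\bP_X}y\in\dot D\}.
\]
By mixing names, every member of $D$ has a name in $F$. Choose $\alpha<\mu$ with
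$X\subseteq\alpha\times\mu$ and a label $t$ of level $\alpha$. Let $i=(t,X,F)$
and $b=g_i$.

Let $y\in F$. To any condition we can add
$\langle g_i\setminus k\subseteq y\rangle$, by taking $k$ above the positions of
all its $i$-bits. So such a promise belongs to $\bigcup G$. If
$n\in b\setminus k$, then some member of $G$ contains both this promise and
$\langle g_i(n)=1\rangle$, and its witness shows that $n\in y[G_X]$. Thus
$b\subseteq^*y[G_X]$.

To see that $b$ is infinite, let $p\in\bP$ and $m<\omega$. The finitely many
names $y$ in the $i$-promises of $p$ are forced to have infinite intersection.
So there are $n>m$, above the positions of the $i$-bits of $p$, and $q\in\bP_X$
extending $p\res X$, such that for each of these $y$ there is $w\subseteq q$ with
$(n,w)\in y$. By Observation 3(c), $p\cup q$ is a condition. It has the same
$i$-clauses as $p$, because $t\notin X$. Hence
$p\cup q\cup\{\langle g_i(n)=1\rangle\}$ is a condition, and it forces $n\in b$.
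$\square$

\textbf{Definition 7:} In $V[G]$, let $N=HOD(Ord^{<\mu}\cup\{C\})$. This is the
class of sets that are hereditarily definable from $C$ and a sequence of ordinals
of length $<\mu$.

\textbf{Observation 8:} $N$ is a transitive model of $ZF$, closed under sequences
of length $<\mu$ from $V[G]$. It contains $C$ and all the reals of $V[G]$, and it
satisfies $DC_{<\mu}$.

\textbf{Proof:} A class of this form is always a transitive model of $ZF$ (see
[Je], Chapters 13 and 26). Let $f:\gamma\to N$ be in $V[G]$, with $\gamma<\mu$.
Using reflection and choice in $V[G]$, pick for each $\xi<\gamma$ a small sequence
of ordinals coding a definition of $f(\xi)$ from $C$. As $\mu$ is still regular,
one small sequence codes all of them, and so $f\in N$. In particular $N$ contains
all the reals, and hence $C$. By this closure, an instance of $DC_\gamma$ in $N$
is also an instance in $V[G]$, where it has a solution, and the solution belongs
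to $N$. $\square$

\textbf{Definition 9:} Call $\mathcal S\subseteq[\omega]^\omega$
\emph{non-trivial} if no finite subfamily has cofinite union. A non-trivial
family is \emph{mad} if it is maximal among the families in which any two
distinct members have finite intersection. It is \emph{nearly mad} ([NN]) if it
is maximal among the families in which any two members have finite intersection
or finite symmetric difference.

For a maximal almost disjoint family, non-triviality is the usual requirement
that the family be infinite.

\textbf{Theorem 10:} $N$ is a model of $ZF+DC_{<\mu}$ in which there is a
non-meager filter on $\omega$, and there are no mad families and no nearly mad
families. In particular, this theory is consistent relative to $ZFC$.

\textbf{Proof:} 1. $ZF+DC_{<\mu}$ holds by Observation 8.

2. If $t_0,\dots,t_m$ are distinct, then $c_{t_m}$ is Cohen over
$V[G_{\{t_0,\dots,t_{m-1}\}}]$, which contains $c_{t_0},\dots,c_{t_{m-1}}$. By
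induction, $c_{t_0}\cap\dots\cap c_{t_m}$ is infinite. So $C$ and the cofinite
sets generate a proper filter $U\in N$. Any sequence of closed nowhere dense sets
in $N$ is coded by a real, which lies in $V[G_X]$ for some small $X$ by Claim
4(b). For $t\notin X$, the set $c_t\in U$ avoids all of them by Claim 6(a). Thus
$U$ is non-meager in $N$.

3. Mad and nearly mad families are excluded by Observation 12 and Claim 16 in the
next section. $\square$

\heading{Ruling out somewhat mad families}

\textbf{Definition 11 ([HwSh:1103]):} A non-trivial family
$\mathcal S\subseteq[\omega]^\omega$ is \emph{somewhat mad} if:

a. Whenever $a,a'\in\mathcal S$, at least one of $a\cap a'$, $a\setminus a'$ and
$a'\setminus a$ is finite.

b. Every infinite subset of $\omega$ has infinite intersection with some member
of $\mathcal S$.

Non-triviality is needed to exclude families such as $\{\omega\}$. It is implicit
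in [HwSh:1103], where the proof begins with a nonprincipal ultrafilter disjoint
from $\mathcal S$.

\textbf{Observation 12:} Every mad or nearly mad family is somewhat mad.

\textbf{Proof:} Clause (a) is immediate, and a counterexample to (b) could be
added to the family, contrary to maximality. $\square$

\textbf{Definition 13:} A level-preserving permutation $\pi$ of $T$ acts on
indices, clauses, conditions and names by replacing each label with its image.
Formally, by recursion on levels,
\[
\pi(t,Y,F)=(\pi t,\pi[Y],\{\pi y:y\in F\}),\qquad
\pi y=\{(n,\pi w):(n,w)\in y\},
\]
and $\pi p$ is obtained from $p$ by replacing $i$ with $\pi i$ and $y$ with
$\pi y$ in every clause.

Definition 2 does not distinguish between labels of the same level. So, by
induction on levels, $\pi$ is an automorphism of $\bP$ that maps each $\bP_Z$
onto $\bP_{\pi[Z]}$, and it is the identity on $\bP_X$ if it fixes $X$ pointwise.

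In the next two claims, $X\subseteq T$ is small and $\bQ=\bP/G_X$. The symbol
$\Vdash$ refers to forcing with $\bQ$ over $V[G_X]$, and $\dot C$ is the
canonical name for $C$.

\textbf{Claim 14:} A implies B where:

A. $Z\cap Z'=X$, and $q,q'\in\bQ$ both extend $r\in\bQ$.

B. Some member of $\bQ$ contains $r\cup(q\res Z)\cup(q'\res Z')$.

\textbf{Proof:} Choose $u\in G_X$ extending $q\res X$ and $q'\res X$, and let
\[
v=u\cup r\cup(q\res Z)\cup(q'\res Z').
\]
Consider an index $i$. If its support is contained in $X$, then all the
$i$-clauses of $v$ lie in $u$. If its support is contained in $Z$ but not in $X$,
then it is not contained in $Z'$, so they all lie in $q\res Z$. The case of $Z'$
is symmetric. In the remaining case they all lie in $r$. By Observation 3, $v$ is
a condition, and $v\res X=u\in G_X$. $\square$

\textbf{Claim 15:} Let $Z\supseteq X$ be small. There is a level-preserving
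permutation $\pi$ that fixes $X$ pointwise and satisfies $Z\cap\pi[Z]=X$. For any
such $\pi$:

a. $\pi$ is an automorphism of $\bQ$. If $p\Vdash\varphi(\dot a,\dot C)$, where
$\dot a\subseteq\omega\times\bP$ is a name from $V$ and $\varphi$ has parameters
from $V[G_X]$, then $\pi p\Vdash\varphi(\pi\dot a,\dot C)$.

b. If $p,q\in\bQ\cap\bP_Z$, then $\pi p$ and $q$ are compatible in $\bQ$.

Consequently, the empty condition decides every statement $\varphi(\dot C)$ with
parameters from $V[G_X]$.

\textbf{Proof:} Each level has $\mu$ labels, so we can let $\pi$ exchange the
labels in $Z\setminus X$ with labels of the same levels outside $Z$.

a. As $(\pi p)\res X=p\res X$, the map $\pi$ is an automorphism of $\bQ$. If $K$
is $\bQ$-generic over $V[G_X]$, then so is $\pi[K]$, and they give the same
extension. The value of $\pi\dot a$ under $\pi[K]$ is the value of $\dot a$ under
$K$. Likewise, $c_{\pi t}$ computed from $\pi[K]$ is $c_t$ computed from $K$, so
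$\dot C$ has the same value under both filters. This proves (a).

b. Apply Claim 14 with $Z'=\pi[Z]$, $r=\emptyset$ and $q'=\pi p$.

Finally, suppose that $p\Vdash\varphi(\dot C)$ and $q\Vdash\neg\varphi(\dot C)$.
Take a small $Z\supseteq X$ with $p,q\in\bP_Z$. Then $\pi p\Vdash\varphi(\dot C)$
by (a), which contradicts (b). $\square$

\textbf{Claim 16:} $N$ contains no somewhat mad family.

\textbf{Proof:} Suppose that $\mathcal S$ is somewhat mad in $N$, and hence in
$V[G]$, which has the same reals. By Claim 4(b), there is a small $X$ such that
$\mathcal S$ is definable in $V[G]$ from $C$ and a parameter in $V[G_X]$. Let
$\bQ=\bP/G_X$, and let $\dot{\mathcal S}$ be the $\bQ$-name given by this
definition. By Claim 15, every condition forces that $\dot{\mathcal S}$ satisfies
Definition 11(a).

1. \emph{An ultrafilter.} Let $I$ be the ideal generated by $\mathcal S$ and the
finite sets, and let $\dot I$ be its name. The ideal is proper, since $\mathcal S$
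is non-trivial. By Claim 15, a set $d\in V[G_X]$ belongs to $I$ if and only if
some condition in $\bQ$ forces $d\in\dot I$. Hence $I\cap V[G_X]\in V[G_X]$. In
$V[G_X]$, choose an ultrafilter $D$ on $\omega$ disjoint from this ideal. It is
nonprincipal.

Take $b$ as in Claim 6(b), and $a\in\mathcal S$ with $a\cap b$ infinite. Then $a$
meets every member of $D$. Choose a name $\dot a\subseteq\omega\times\bP$ for $a$
in $V$, and $p\in G$ such that
\[
p\Vdash\text{``$\dot a\in\dot{\mathcal S}$ and $\dot a$ meets every member of
$D$''}.\tag{$*$}
\]

2. \emph{A copy of the name.} For each $n$, choose in $V$ a maximal antichain
$A_n\subseteq\bP$ deciding whether $n\in\dot a$. Take a small $Z\supseteq X$ such
that $\bP_Z$ contains $p$ and all members of the $A_n$. Take $\pi$ as in Claim 15,
and let $Z'=\pi[Z]$, $p'=\pi p$ and $\dot a'=\pi\dot a$. Then $(*)$ holds for $p'$
and $\dot a'$ as well, and $p$ and $p'$ are compatible in $\bQ$. By Definition
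11(a), there are $r\in\bQ$ extending both of them, $k<\omega$, and one of the
three names
\[
\dot a\cap\dot a',\qquad \dot a\setminus\dot a',\qquad \dot a'\setminus\dot a,
\]
call it $\dot x$, such that $r\Vdash\dot x\subseteq k$.

3. \emph{An undecided integer.} The sets
\[
d_1=\{n:r\Vdash n\in\dot a\},\qquad d_0=\{n:r\Vdash n\notin\dot a\}
\]
belong to $V[G_X]$. As $r$ forces $d_1\subseteq\dot a\in\dot{\mathcal S}$, we have
$d_1\in I$, so $d_1\notin D$. As $r$ forces $d_0\cap\dot a=\emptyset$, we have
$d_0\notin D$ by $(*)$. So the set of $n$ for which $r$ does not decide
``$n\in\dot a$'' belongs to $D$. The same holds for $\dot a'$. We can therefore
fix $n\geq k$ such that $r$ decides neither ``$n\in\dot a$'' nor
``$n\in\dot a'$''.

4. \emph{The contradiction.} Choose truth values for these two statements that
together put $n$ into $\dot x$. Extend $r$ to $q\in\bQ$ forcing the first value.
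Every $\bQ$-generic filter meets $A_n$, so we may assume that $q$ contains a
member of $A_n$. Then $q\res Z$ already forces that value. In the same way, using
$\pi[A_n]\subseteq\bP_{Z'}$, extend $r$ to $q'\in\bQ$ such that $q'\res Z'$ forces
the second value. By Claim 14, some member of $\bQ$ extends $r$, $q\res Z$ and
$q'\res Z'$. It forces both $\dot x\subseteq k$ and $n\in\dot x$, which is
impossible. $\square$

\bigskip
\textbf{\large References}

[Cu] James Cummings, Iterated forcing and elementary embeddings, in
\emph{Handbook of Set Theory}, Springer, 2010.

[He] Stephen H. Hechler, On the existence of certain cofinal subsets of
${}^\omega\omega$, in \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math.
\textbf{13}, Part II, Amer. Math. Soc., 1974.

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, A proof of Mathias's conjecture,
arXiv:2510.17399.

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's
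inaccessible away?, arXiv:1605.02419. See also their On the non-existence of mad
families, Arch. Math. Logic \textbf{58} (2019).

[HwSh:1103] Haim Horowitz and Saharon Shelah, Mad families and non-meager
filters, arXiv:1701.02806.

[Je] Thomas Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

[Ma1] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977),
59--111.

[Ma2] A. R. D. Mathias, A remark on rare filters, in \emph{Infinite and Finite
Sets}, North-Holland, 1975.

[NN] Itay Neeman and Zach Norwood, Happy and mad families in $L(\mathbb R)$,
J. Symb. Log. \textbf{83} (2018).

[Sh:592] Saharon Shelah, Covering of the null ideal may have countable
cofinality, Fund. Math. \textbf{166} (2000).

[So] Robert M. Solovay, A model of set-theory in which every set of reals is
Lebesgue measurable, Ann. of Math. \textbf{92} (1970), 1--56.

[ST] David Schrittesser and Asger T\"ornquist, The Ramsey property implies no mad
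families, arXiv:1904.05824.

[To] Asger T\"ornquist, Definability and almost disjoint families,
arXiv:1503.07577.

\end{document}
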